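\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\def\vr{\operatorname{vr}}
\def\pvr{\operatorname{pvr}}
\def\absconv{\operatorname{absconv}}
\def\Var{\operatorname{Var}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Pro{\mathbb{P}}
\def\NN{\mathcal{N}}
\def\BB{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[Volume ratio of projections: an elementary proof]
{An elementary proof of the lower bound for the volume ratio of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Galicer, Litvak, Merzbacher and Pinasco
on the volume ratio between projections of convex bodies. Its only tools are
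John's theorem, the volumetric bound for nets and random rounding. It also
removes the triple logarithm from their estimate: for large $n$ and every convex
body $K\subset\R^n$ we find a centrally symmetric polytope $L\subset\R^n$ with
$$
 \vr(PK,QL)\geq c\,\min\left\{\frac{k}{\sqrt n},\,
 \sqrt{\frac{k}{\log\log n}}\right\}
$$
for all $k\leq n$ and all projections $P,Q$ of rank $k$.
\end{abstract}

\maketitle

\section{Introduction.}

How much of the difference between two convex bodies survives when both are
projected to a lower dimension? For the Banach--Mazur distance the answer is
essentially known. Gluskin \cite{Gl81} used random polytopes to produce
centrally symmetric bodies in $\R^n$ at distance of order $n$. Rudelson
\cite{Ru} showed that, up to powers of $\log n$, the closest $k$-dimensional
projections of two centrally symmetric bodies are at distance
$\max\{\sqrt k,\,k^2/n\}$ in the worst case.

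This note deals with the same question for the \emph{volume ratio}. If $A$ and
$B$ are convex bodies in $k$-dimensional Euclidean spaces, put
$$
 \vr(A,B):=\inf\left\{\left(\frac{|A|}{|\Phi(B)|}\right)^{1/k} \,:\,
 \Phi \mbox{ is affine and invertible, }\ \Phi(B)\subset A\right\},
$$
where $|\cdot|$ is the $k$-dimensional volume. For bodies $K,L\subset\R^n$,
Giannopoulos and Hartzoulaki \cite{GH} obtained $\vr(K,L)\leq C\sqrt n\log n$,
and Galicer, Merzbacher and Pinasco \cite{GMP26} recently lowered this to
$C\sqrt{n\log n}$. In the other direction, Khrabrov \cite{Kh} found for each $K$
a body $L$ with $\vr(K,L)\geq c\sqrt{n/\log\log n}$. The optimal order $\sqrt n$
was reached in \cite{GMP21}.

Projections were treated by Galicer, Litvak, Merzbacher and Pinasco (see also
\cite{Li} for the opposite order of the bodies). Their main result
\cite[Theorem~1.1]{GLMP} provides, for large $n$, $k\leq n$ and any convex body
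$K\subset\R^n$, a centrally symmetric body $L$ such that all projections $P,Q$
of rank $k$ satisfy
\begin{equation}\label{old}
 \vr(PK,QL)\geq c\,\min\left\{
 \frac{k}{\sqrt{n\log\log\log(\frac{n\log n}{k})}},\,
 \sqrt{\frac{k}{\log(\frac{n\log n}{k})}}\right\}.
\end{equation}
We give a simpler proof of \eqref{old}, in the following stronger form.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. If $n$ is large
enough and $K\subset\R^n$ is a convex body, then some centrally symmetric
polytope $L\subset\R^n$ with non-empty interior satisfies
$$
 \vr(PK,QL)\geq c\,\min\left\{\frac{k}{\sqrt n},\,
 \sqrt{\frac{k}{\log\log n}}\right\}
$$
for all $1\leq k\leq n$ and all projections $P,Q:\R^n\to\R^n$ of rank $k$.
\end{theorem}

This contains \eqref{old}. Indeed, $\frac{n\log n}{k}\geq\log n$, so the second
denominator in \eqref{old} is at least $\sqrt{\log\log n}$, and for large $n$ the
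first one is at least $\sqrt n$.

The general plan is that of \cite{GLMP}, which builds on \cite{Gl81,Kh,Ru}. One
takes a Gaussian polytope with about $n\log n$ vertices, and shows that its
projections have small volume while the images of $K$ containing them do not.
Three steps are done differently.

\begin{enumerate}
\item In \cite[Lemmas~3.2, 4.2 and 4.3]{GLMP} there are nets of projections and
nets of operators between their ranges. Operators have to be transported between
nearby subspaces, and volumes of nearby projections have to be compared. We use
one net, chosen inside the set of all configurations to be excluded
(Lemma~\ref{large}). Nothing is transported or compared, and $K$ need not be
symmetrized.

\item The proof of \cite[Theorem~3.5]{GLMP} bounds every order statistic of the
lengths of the projected vertices, using a sequence of thresholds and a net whose
mesh is optimized at the end. We only bound the sum of the $n$ largest squared
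lengths (Lemma~\ref{long}). This is the square of a seminorm of the projection,
so a $1/2$-net suffices. Here the triple logarithm disappears.

\item To pass from lengths to volume, \cite[Lemma~3.7]{GLMP} uses the
inequalities of \v{S}id\'ak and Blaschke--Santal\'o. We prove a variant of that
lemma (Lemma~\ref{hull}) by rounding coefficients. Volume bounds of this kind go
back to \cite{BF,CP,Gl89,BP}. The rounding is a form of Maurey's empirical method
\cite{Pi}, and steps that depend on the coordinate were used by Livshyts
\cite{Liv} to construct nets.
\end{enumerate}

\section{Preliminaries.}

The letters $c,C$ stand for positive absolute constants. We write $e_1,\dots,e_n$
for the canonical basis of $\R^n$, $B_p^n$ for the unit ball of $\ell_p^n$, and
$\gamma_n$ for the standard Gaussian measure. The set $\absconv\{w_1,\dots,w_M\}$
consists of the sums $\sum\lambda_iw_i$ with $\sum|\lambda_i|\leq1$.

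Linear maps $\R^n\to\R^k$ are identified with elements of $\R^{k\times n}$, and
$\|T\|$ is the Euclidean operator norm. If $TT^*=I_k$, then $\|T\|=1$,
$TB_2^n=B_2^k$, and $T$ carries $\gamma_n$ to $\gamma_k$. We need two classical
facts.

\begin{fact}[John \cite{Jo}]\label{john}
Every convex body in $\R^n$ has an affine image $K$ with
$B_2^n\subset K\subset nB_2^n$.
\end{fact}

\begin{fact}\label{net}
Let $A$ be any subset of a ball of radius $R$ in a $d$-dimensional normed space,
and let $\eps>0$. Then $A$ has an $\eps$-net $\NN\subset A$ with at most
$(1+2R/\eps)^d$ points.
\end{fact}

For the second fact, take a maximal $\eps$-separated subset of $A$. The balls of
radius $\eps/2$ around its points are disjoint and lie in a ball of radius
$R+\eps/2$, and one compares volumes.

\section{Auxiliary results.}

Let $g_1,\dots,g_N$ be independent random vectors with law $\gamma_n$, and let
$$
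 Z_N:=\absconv\{e_1,\dots,e_n,g_1,\dots,g_N\}.
$$
This section shows that all $k$-dimensional projections of $Z_N$ are small.

\begin{theorem}\label{small}
Let $k\leq n\leq N\leq nk$. With probability at least $1-e^{-nk}$ we have
$\max_i\|g_i\|_2\leq 8n$ and, for every $T\in\R^{k\times n}$ with $\|T\|\leq1$,
$$
 |TZ_N|^{1/k}\leq \frac{C}{k}\sqrt{n+k\log(N/n)}.
$$
\end{theorem}

The proof combines a probabilistic lemma with a deterministic one.

\begin{lemma}\label{long}
Let $k\leq n\leq N\leq nk$. With probability at least $1-e^{-nk}$,
\begin{equation}\label{eq:long}
 \sum_{i\in I}\|Tg_i\|_2^2\leq 64\,nk
\end{equation}
for all $T\in\R^{k\times n}$ with $\|T\|\leq1$ and all $n$-element sets
$I\subset\{1,\dots,N\}$.
\end{lemma}

\begin{proof}
Put $p_I(T)=(\sum_{i\in I}\|Tg_i\|_2^2)^{1/2}$, and first fix $T$ and $I$. The
singular values $s_1,\dots,s_k$ of $T$ are at most $1$, so
$$
 \E\exp(\|Tg_i\|_2^2/4)=\prod_{j=1}^k(1-s_j^2/2)^{-1/2}\leq 2^{k/2}.
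$$
By independence and Markov's inequality,
$\Pro\{p_I(T)>4\sqrt{nk}\}\leq 2^{nk/2}e^{-4nk}$.

The set $\{\|T\|\leq1\}$ has a $1/2$-net with at most $5^{nk}$ points, and there
are at most $2^N\leq2^{nk}$ sets $I$. Hence, outside an event of probability at
most $(10\sqrt2\,e^{-4})^{nk}\leq e^{-nk}$, every $p_I$ is at most $4\sqrt{nk}$
on the net. Since $p_I$ is a seminorm, $p_I^*:=\max_{\|T\|\leq1}p_I(T)$ then
satisfies $p_I^*\leq4\sqrt{nk}+p_I^*/2$. Thus $p_I^*\leq 8\sqrt{nk}$.
\end{proof}

\begin{lemma}\label{hull}
Let $w_1,\dots,w_M\in\R^k$ be non-zero, let $\alpha>0$, and put
$t_i=\alpha^2/\|w_i\|_2^2$. Then $W=\absconv\{w_1,\dots,w_M\}$ satisfies
$$
 |W|^{1/k}\leq\frac{e^2\sqrt\pi\,\alpha}{k}\,
 \exp\left(\frac2k\sum_{i=1}^M\frac{1}{e^{t_i}-1}\right).
$$
\end{lemma}

\begin{proof}
For $m\in\Z^M$ and $x\in\R^k$ define
$$
 y_m=\frac1k\sum_i t_im_iw_i,\qquad
 F(x,m)=\sum_i t_i|m_i|+\frac{k^2}{\alpha^2}\,\|x-y_m\|_2^2 .
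$$
Let $x=\sum\lambda_iw_i$ with $\sum|\lambda_i|\leq1$, and put
$u_i=k\lambda_i/t_i$. Choose independent random integers
$m_i\in\{\lfloor u_i\rfloor,\lceil u_i\rceil\}$ with $\E m_i=u_i$. Then
$\E|m_i|=|u_i|$. Also $\Var m_i=q_i(1-q_i)\leq|u_i|$, where $q_i$ is the
fractional part of $|u_i|$. Since $\E y_m=x$ and $t_i\|w_i\|_2^2=\alpha^2$,
$$
 \E F(x,m)=\sum_i t_i\,\E|m_i|+\sum_i t_i\Var m_i
 \leq2\sum_i t_i|u_i|\leq2k .
$$
So for each $x\in W$ some $m\in\Z^M$ has $F(x,m)\leq2k$. Consequently,
$$
 |W|\leq e^{2k}\sum_{m\in\Z^M}\int_{\R^k}e^{-F(x,m)}\,dx
 =e^{2k}\left(\frac{\sqrt\pi\,\alpha}{k}\right)^k\,
 \prod_{i=1}^M\sum_{j\in\Z}e^{-t_i|j|}.
$$
Finally, $\sum_{j\in\Z}e^{-t|j|}=1+\frac{2}{e^t-1}\leq\exp(\frac{2}{e^t-1})$ for
$t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Assume that the conclusion of Lemma~\ref{long} holds. Taking in \eqref{eq:long} a
set $I\ni i$ and a map $T$ of norm one with $\|Tg_i\|_2=\|g_i\|_2$, we get
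$\|g_i\|_2\leq8\sqrt{nk}\leq8n$.

Now let $\|T\|\leq1$. We apply Lemma~\ref{hull} to the vectors $Te_j$ and $Tg_i$,
discarding those that vanish, with
$$
 \alpha^2=64\,\big(n+k\log(N/n)\big).
$$
Since $e^t-1\geq t$, by \eqref{eq:long} the $n$ longest of the vectors $Tg_i$
contribute at most $64nk/\alpha^2\leq k$ to the sum $\sum 1/(e^{t_i}-1)$.

There remain $N$ vectors, namely the other $Tg_i$ and the $Te_j$. Each has
squared length at most $64k$: for the former this follows from \eqref{eq:long},
because they are no longer than any of the $n$ longest. The corresponding $t_i$
are thus at least $n/k+\log(N/n)$, whence
$$
 e^{t_i}-1\geq\frac Nn\left(1+\frac nk\right)-1\geq\frac Nk .
$$
So these vectors also contribute at most $k$, and
$|TZ_N|^{1/k}\leq e^6\sqrt\pi\,\alpha/k$.
\end{proof}

\section{Proof of the main theorem.}

It remains to see that a linear image of $K$ containing a translate of a
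projection of $Z_N$ cannot be small.

\begin{lemma}\label{large}
Let $n\geq21$, $k\leq n$ and $N\geq13\,n\log n$, and let $K$ be a convex body
with $B_2^n\subset K\subset nB_2^n$. With probability at least $1-e^{-nk}$ the
following holds. If $\max_i\|g_i\|_2\leq8n$, then for all
$S,T\in\R^{k\times n}$ and $z\in\R^k$,
$$
 TT^*=I_k\ \mbox{ and }\ TZ_N+z\subset SK
 \quad\Longrightarrow\quad |SK|^{1/k}\geq 1/e .
$$
\end{lemma}

\begin{proof}
The triples $(S,T,z)$ form a space of dimension at most $3nk$. We give it the
norm $n\|S\|+8n\|T\|+\|z\|_2$, and we put
$$
 \mu(S,T,z):=\gamma_n\{x\in\R^n \,:\, Tx+z\in2SK\}.
$$
Let $\BB$ be the (non-random) set of triples of norm at most $10n^3$ such that
$SS^*=I_k$ and $\mu(S,T,z)\leq e^{-k}$. By Fact~\ref{net} it has a $1$-net
$\NN\subset\BB$ with at most $(1+20n^3)^{3nk}\leq n^{12nk}$ points. By
independence and the union bound, the event
\begin{equation}\label{eq:bad}
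 \exists\,(S_0,T_0,z_0)\in\NN\quad\forall\, i\leq N:\qquad
 T_0g_i+z_0\in2S_0K
\end{equation}
has probability at most $n^{12nk}e^{-kN}\leq e^{-nk}$. Assume from now on that
\eqref{eq:bad} fails and that $\max_i\|g_i\|_2\leq8n$. We claim that
\begin{equation}\label{eq:claim}
 TZ_N+z\subset SK\ \mbox{ and }\ \operatorname{rank}S=k
 \quad\Longrightarrow\quad \mu(S,T,z)>e^{-k}.
\end{equation}

Suppose that some triple violates \eqref{eq:claim}. Multiplying $S$, $T$ and $z$
on the left by $(SS^*)^{-1/2}$ changes neither the inclusion nor $\mu$, so we may
assume that $SS^*=I_k$. Then $z\pm Te_j\in SK\subset nB_2^k$ for every $j$, which
gives $\|z\|_2\leq n$, $\|Te_j\|_2\leq n$ and $\|T\|\leq n^{3/2}$. Hence
$(S,T,z)\in\BB$, and it is within distance $1$ of some $(S_0,T_0,z_0)\in\NN$. For
each $i$ write $Tg_i+z=Sx_i$ with $x_i\in K$. The vector
$$
 T_0g_i+z_0-S_0x_i=(S-S_0)x_i+(T_0-T)g_i+(z_0-z)
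$$
has length at most $1$, by the choice of the norm. As
$B_2^k=S_0B_2^n\subset S_0K$, we obtain $T_0g_i+z_0\in S_0K+S_0K=2S_0K$ for all
$i$. This is \eqref{eq:bad}, a contradiction, and \eqref{eq:claim} follows.

Now let $TT^*=I_k$ and $TZ_N+z\subset SK$. Then $SK$ has non-empty interior, so
$S$ has rank $k$. The density of $\gamma_k$ is at most $(2\pi)^{-k/2}$, and
\eqref{eq:claim} gives
\[
 e^{-k}<\mu(S,T,z)=\gamma_k(2SK-z)\leq(2\pi)^{-k/2}\,2^k\,|SK|\leq|SK|.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k<\sqrt n$ every $L$ works, since a volume ratio is at least $1$. Let
$N=\lceil13\,n\log n\rceil$. For large $n$ we have $n\leq N\leq nk$ whenever
$k\geq\sqrt n$, and $\log(N/n)\leq2\log\log n$.

By Fact~\ref{john}, write $K=AK_0+b$, where $A$ is linear and invertible and
$B_2^n\subset K_0\subset nB_2^n$. With probability at least $1-2ne^{-n}>0$, the
conclusions of Theorem~\ref{small} and of Lemma~\ref{large} (for $K_0$) hold for
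all $\sqrt n\leq k\leq n$ at once. Fix such a realization and let $L=Z_N$.

Let $P,Q$ be projections of rank $k\geq\sqrt n$, and let
$\Phi:Q\R^n\to P\R^n$ be an invertible affine map with $\Phi(QL)\subset PK$.
Identify $P\R^n$ with $\R^k$, put $S=PA$, and write $\Phi(Qx)-Pb=Tx+z$. Then $T$
has rank $k$, and
$$
 TL+z\subset SK_0,\qquad \frac{|PK|}{|\Phi(QL)|}=\frac{|SK_0|}{|TL|}.
$$
Multiplying $S$, $T$ and $z$ on the left by $(TT^*)^{-1/2}$ preserves both
relations, so we may assume that $TT^*=I_k$. Lemma~\ref{large} bounds $|SK_0|$
from below and Theorem~\ref{small} bounds $|TL|$ from above. Thus
$$
 \left(\frac{|PK|}{|\Phi(QL)|}\right)^{1/k}
 \geq\frac{k}{eC\sqrt{n+2k\log\log n}}
 \geq c\,\min\left\{\frac{k}{\sqrt n},\,\sqrt{\frac{k}{\log\log n}}\right\}.
$$
Taking the infimum over $\Phi$ proves the theorem.
\end{proof}

\section{Sharpness.}

Following \cite{GLMP}, let $\pvr_k(K)=\sup_L\inf_{P,Q}\vr(PK,QL)$, where $L$ runs
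over the convex bodies in $\R^n$ and $P,Q$ over the projections of rank $k$. A
consequence of the work of Rudelson \cite{Ru}, recorded in
\cite[Corollary~5.2]{GLMP}, is the upper bound
\begin{equation}\label{upper}
 \pvr_k(B_1^n)\leq C\max\left\{\frac{k}{\sqrt n},\,
 \sqrt{\frac nk}\,\log n\right\},\qquad 1\leq k\leq n.
\end{equation}
With the triple logarithm gone, the two bounds match up to a constant in a wide
range.

\begin{corollary}
Let $n$ be large and $(n\log n)^{2/3}\leq k\leq n/\log\log n$. Then
$\pvr_k(K)\geq c\,k/\sqrt n$ for every convex body $K\subset\R^n$, while
$\pvr_k(B_1^n)\leq C\,k/\sqrt n$.
\end{corollary}

\begin{proof}
In this range both the minimum in Theorem~\ref{main} and the maximum in
\eqref{upper} equal $k/\sqrt n$.
\end{proof}

\section{Concluding remarks.}

The distribution of $L$ depends on neither $K$ nor $k$, and for each fixed $K$
the construction succeeds with probability at least $1-2ne^{-n}$.

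The remaining factor $\log\log n$ is $\log(N/n)$. It appears because the net in
Lemma~\ref{large} has $n^{Cnk}$ points, which forces $N$ to be of order
$n\log n$. For $k=n$ this factor is unnecessary by \cite{GMP21}. The present
argument does not decide whether $\pvr_k(K)\geq ck/\sqrt n$ holds for all
$n/\log\log n<k<n$.

\end{document}
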